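\documentclass[a4paper,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\shc}{\mathcal C}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\bt}{\mathbf t}
\newcommand{\ee}{\mathrm e}
\newcommand{\fd}{\mathfrak d}

\title{Sharp propagation of chaos for interacting particles in irregular media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Brownian particles with drift $F(K*\mu^N)\,b$, where $\mu^N$ is the empirical measure and $b$ is a distribution of Besov regularity $-\alpha>-1/2$. Bondi, Issoglio and Russo proved that the empirical measures are tight. Under their hypotheses, and for every initial law, we prove convergence on path space to the McKean--Vlasov limit, at a polynomial rate.

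We also bound the relative entropy of $k$ particles observed at finitely many times. The bound is $Ck^2/N^2$, for all $k\le N$, as soon as $F''$ is H\"older continuous of order greater than $\alpha$. This rate is optimal. The threshold $\alpha$ is optimal for estimates which are uniform on bounded sets of coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the large $N$ behaviour of the $d$-dimensional particles
\begin{equation}\label{eq:IPS}
\left\{\begin{array}{l}
dX^i_t=F\big(K*\mu^N_t(X^i_t)\big)\,b_t(X^i_t)\,dt+dW^i_t,\quad t\in[0,T],\ 1\le i\le N,\\[2pt]
(X^1_0,\dots,X^N_0)\sim\nu^{\otimes N},
\end{array}\right.
\end{equation}
where $\mu^N=\frac1N\sum_j\delta_{X^j}$, the $W^i$ are independent Brownian motions and $\nu$ is any probability measure on $\R^d$. The medium $b$ takes values in the Besov space $\shc^{-\alpha}$ and the kernel $K$ belongs to $\shc^\beta$, with $0<\alpha<\beta<1/2$.

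Since $b_t$ has no pointwise values, \eqref{eq:IPS} has to be read as a rough martingale problem in the sense of \cite{IRmp}. Bondi, Issoglio and Russo \cite{BIR} showed that this problem is well-posed. Their main result, Corollary 7.10 of \cite{BIR}, is the tightness of $(\mu^N)$, and they leave the convergence open. The natural candidate for the limit is the law $U$ of the solution to
\begin{equation}\label{eq:MV}
dX_t=F\big(K*U_t(X_t)\big)\,b_t(X_t)\,dt+dW_t,\qquad U_t=\mathrm{Law}(X_t),\quad U_0=\nu.
\end{equation}
The same authors solved \eqref{eq:MV} in \cite{BIRpde} when $\nu$ has a H\"older continuous density.

Two lines of earlier work are relevant to us.
\begin{enumerate}
\item \emph{Entropy estimates.} For pairwise interactions, Lacker \cite{La} proved that the relative entropy of $k$ particles is $O(k^2/N^2)$ and that this is optimal. This was extended to the $\chi^2$ divergence in \cite{HR} and to interacting diffusion coefficients in \cite{GGP}. Wang \cite{Wa}, building on \cite{JW}, treated pairwise $W^{-1,\infty}$ kernels under a condition on their divergence.

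For drifts which are non-linear in the measure, the closest result is that of Arnese and Lacker \cite{AL}. They obtain $k^2/N^2$ for a subgaussian initial law and a drift with six bounded derivatives in space and measure (fewer in low dimension). They show that some smoothness is necessary, without identifying how much. None of these results applies to \eqref{eq:IPS}. Their entropy computations involve the square of a difference of drifts, or an assumption on its divergence, and here this difference is a general distribution.

\item \emph{Weak error estimates.} A second method evaluates at $\mu^N$ the solution of a backward equation on the space of measures, see \cite{MMW,BLPR,CDLL,CST}. It gives the rate $1/N$ for smooth functionals, and Chaudru de Raynal and Frikha \cite{CF} carried it out for H\"older coefficients. Kernels in negative Besov spaces are treated by other means in \cite{HJMRZ}, for particle systems with mollified interaction.
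\end{enumerate}

Let $\gamma\in[0,\beta]$ be a H\"older exponent of $F''$. The case $\gamma=0$ means that $F'$ is Lipschitz, which is the hypothesis of \cite{BIR}. Let $\PP^{N,k}$ be the law of the first $k$ paths. We prove the following.
\begin{enumerate}
\item For all $k\le N$, the marginals at any times $\bt=(t_0,\dots,t_n)$ satisfy
\begin{equation}\label{eq:main}
H\big(\PP^{N,k}_\bt\,\big|\,U_\bt^{\otimes k}\big)\le C_n\Big(\frac{k^2}{N^2}+\frac{k}{N^{2-\beta+\gamma}}\Big),
\end{equation}
see Theorem \ref{thm:main}. In particular the entropy of all $N$ particles stays bounded. Since $\beta$ may be lowered to any number above $\alpha$, the rate is $k^2/N^2$ whenever $\gamma>\alpha$.
\item Chaos propagates on path space at a polynomial rate, and $\mu^N\to U$ in probability, see Theorem \ref{thm:main} and Corollary \ref{cor:emp}.
\item The first term of \eqref{eq:main} is optimal. The second is optimal up to the arbitrarily small difference $\beta-\alpha$, for constants depending only on the norms of the coefficients. See Theorem \ref{thm:opt}.
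\end{enumerate}
Unlike \cite{La,AL}, we do not estimate the entropy of whole paths. We do not claim that our rate on path space is optimal.

The proof starts from the backward equation of the second method, but applies it to a measure-valued object. We stop the particles at time $s$ and let them continue \emph{independently}, in the non-linear flow issued from $\mu^N_s$. As $s$ varies, this gives a curve of laws joining a product measure to the law of the system. Its logarithmic derivative is, up to averaging, $1/N$ times a centred quadratic expression in $k$ independent variables. Hence it has size $k/N$, and $b$ is never evaluated at a particle.

We need Gaussian bounds for distributional drifts. Such bounds are known \cite{ZZ,PvZ,MP}. We prove the version we use, because we must track the dimension and the constant in the exponent. The tightness theorem and the conditional martingale problem of \cite{BIR} are not used.

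Section \ref{sec:set} fixes the setting and Section \ref{sec:an} contains the Gaussian bounds. Section \ref{sec:flow} studies \eqref{eq:MV} and the derivatives of its flow. Section \ref{sec:IPS} proves the results on the particle system. Some technical proofs are collected in the appendices.

\section{Setting: definitions and known facts}\label{sec:set}

\subsection{Notation and assumptions}

We write $\Gamma_t$ for the centred Gaussian density with covariance $t\,\mathrm{Id}$, and $P_tf=\Gamma_t*f$. We set $\shc^\theta=B^\theta_{\infty,\infty}$, $\shc^{\theta+}=\bigcup_{\theta'>\theta}\shc^{\theta'}$, $C_TE=C([0,T];E)$ and $\Omega^D_T=C([0,T];\R^D)$. The space $\shc^\beta$ carries the usual H\"older norm. On $\shc^{-\alpha}$ we use the equivalent norm \cite[Section 2.6.4]{Tr}
\[
\|B\|_*=\sup_{0<t\le T}t^{\alpha/2}\|P_tB\|_\infty .
\]
It does not change if $B$ is regarded as a distribution in more variables.

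\begin{assumption}\label{ass:b}
$0<\alpha<\beta<\frac12$, $b\in C_T\shc^{-\alpha}(\R^d;\R^d)$ and $K\in\shc^\beta(\R^d)$.
\end{assumption}

\begin{assumption}\label{ass:F}
$0\le\gamma\le\beta$, the functions $F,F'$ are bounded and $F'$ is Lipschitz. If $\gamma>0$, then also $F''\in\shc^\gamma(\R)$.
\end{assumption}

Both assumptions hold throughout. Only the values of $F$ on $[-\|K\|_\infty,\|K\|_\infty]$ matter. So, after a cut-off of $F$, the hypotheses of \cite[Section 7]{BIR} imply ours with $\gamma=0$.

Unless otherwise stated, positive constants $c,C$ depend only on $d,T,\alpha,\beta,\gamma$ and on upper bounds for the norms in these assumptions. Further dependence is shown by subscripts. No constant depends on $\nu$ or $N$.

The data are called \emph{smooth} if $F,K\in C_b^\infty$ and $b\in C_TC_b^j$ for all $j$. The \emph{mollified data} $P_{1/j}F$, $P_{1/j}K$, $b^j=P_{1/j}b$ are smooth and satisfy the assumptions uniformly in $j$.

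\begin{remark}\label{rmk:conv}
Let $A^j\to A$ in $C_TC_b$, with $\sup_{j,t}\|A^j_t\|_{\shc^\beta}<\infty$. By interpolation $A^j\to A$ in $C_T\shc^{\beta'}$ for all $\beta'<\beta$. Bony's product estimate then gives $A^jb^j\to Ab$ in $C_T\shc^{-\alpha'}$ for all $\alpha'\in(\alpha,\beta)$.
\end{remark}

\subsection{The rough martingale problem}

Let $B\in C_T\shc^{(-\beta)+}(\R^D;\R^D)$ and consider
\begin{equation}\label{eq:Kolm}
\partial_tf+\tfrac12\Delta f+\nabla f\cdot B=g,\qquad f(T)=f_T,
\end{equation}
with $g\in C_T\bar\shc_c^{0+}$ and $f_T\in\bar\shc_c^{(1+\beta)+}$. Here $\bar\shc_c^\theta$ is the closure in $\shc^\theta$ of the compactly supported functions. A probability on $\Omega^D_T$ solves rMP$(B,\nu)$ if $X_0\sim\nu$ and $f(t,X_t)-\int_0^tg(r,X_r)dr$ is a local martingale for all such $g,f_T$. We use two known facts.
\begin{itemize}
\item[(R1)] Equation \eqref{eq:Kolm} has a unique solution in $C_T\shc^{(1+\beta)+}$, which depends continuously on $B$ \cite[Remark 4.8, Lemma 4.17, Remark 4.18]{IRpde}.
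\item[(R2)] rMP$(B,\nu)$ has a unique solution. For $B\in C_T\shc^{0+}$ it is the law of the classical diffusion \cite[Theorem 4.5, Lemma 4.1]{IRmp}.
\end{itemize}

\begin{definition}
As in \cite{BIR}, the law $\PP^N$ of \eqref{eq:IPS} is the solution to rMP$(\mathcal B^N,\nu^{\otimes N})$, where $\mathcal B^N_i(t,x)=F\big(\frac1N\sum_jK(x_i-x_j)\big)b_t(x_i)$. A probability $U$ on $\Omega^d_T$ solves \eqref{eq:MV} if it solves rMP$(F(K*U_\cdot)b,\nu)$.
\end{definition}

The second drift is admissible, because $t\mapsto K*U_t$ is continuous in $C_b$ and bounded in $\shc^\beta$.

\subsection{Entropy and moment inequalities}

The relative entropy $H(P|Q)=\int\log\frac{dP}{dQ}\,dP$ satisfies
\begin{equation}\label{eq:DV}
\textstyle\int f\,dP\le H(P|Q)+\log\int\ee^f\,dQ .
\end{equation}
It is weakly lower semicontinuous, and superadditive when $Q$ is a product. For $\lambda\in(0,1]$ and a signed measure $\sigma$ we set
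\[
I_\lambda(R|Q)=\int\Big(\frac{dR}{dQ}\Big)^{1+\lambda}dQ,\qquad
\|\sigma\|_{p,Q}=\Big\|\frac{d\sigma}{dQ}\Big\|_{L^p(Q)} .
\]
These three quantities decrease when both measures are replaced by marginals. The first two are jointly convex. By Jensen's inequality $I_\lambda(R|Q)\le(1+\|R-Q\|_{2,Q}^2)^\lambda$. Applying \eqref{eq:DV} to $P$, $R$ and $f=\lambda\log\frac{dR}{dQ}$ gives the standard bound
\begin{equation}\label{eq:tri}
H(P|Q)\le(1+\lambda^{-1})H(P|R)+\lambda^{-1}\log I_\lambda(R|Q).
\end{equation}

Let $p\ge2$. For martingale differences $Z_l$, Burkholder's inequality gives
\begin{equation}\label{eq:Burk}
\textstyle\|\sum Z_l\|_p\le p\,(\sum\|Z_l\|_p^2)^{1/2}.
\end{equation}
If the $Z_l$ are independent, Rosenthal's inequality \cite{Pi} reads
\begin{equation}\label{eq:Ros}
\textstyle\|\sum Z_l\|_p\le C\sqrt p\,(\sum\|Z_l\|_2^2)^{1/2}+Cp\,(\sum\|Z_l\|_p^p)^{1/p},
\end{equation}
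with $C$ universal.

\section{Analytical results on transition densities}\label{sec:an}

In this section we work on $\R^D$, we fix $0<\epsilon\le1/D$ and we set $g_t=\Gamma_{(1+\epsilon)t}$. The following exponents are used in the rest of the paper:
\[
\kappa=\frac{1-\alpha}2,\qquad\omega=\frac{\beta-1}2,\qquad\zeta=\frac{1-\alpha-\beta}2 .
\]

\subsection{Weighted H\"older bounds}

\begin{notation}
For $\ell>0$ and $w\ge0$ we write $f\prec_\ell w$ if
\[
|f(z)|\le w(z),\qquad|f(z)-f(z')|\le(|z-z'|/\ell)^\beta\,(w(z)+w(z'))\quad\text{for all }z,z'.
\]
\end{notation}

This relation persists when $\ell$ decreases. If $f\prec_\ell w$ and $f'\prec_\ell w'$, then $ff'\prec_\ell2ww'$. To see this, split the increment of $ff'$ in the two natural ways and keep the better bound. The only cross term is $2\min\{w(z)w'(z'),w(z')w'(z)\}$, which is at most $ww'(z)+ww'(z')$.

\begin{lemma}\label{lm:pair}
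Let $B$ be a bounded continuous vector field. With $C=C(\alpha,\beta,T)$ the following hold.
\begin{itemize}
\item[(i)] If $f\prec_\ell w$, $w\in L^1$ and $\ell^2\le T$, then $|\int B\cdot f|\le CD\,\ell^{-\alpha}\|B\|_*\int w$.
\item[(ii)] $\nabla^j\Gamma_t\prec_{\sqrt t}C\epsilon^{-(j+1)/2}t^{-j/2}g_t$ for $j=0,1,2$, tensors being measured in operator norm.
\item[(iii)] $\|AB\|_*\le CD^2\|A\|_{\shc^\beta}\|B\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $\tau_j=2^{-j}\ell^2$ we have
\[
\int B\cdot f=\int P_{\ell^2}B\cdot f+\sum_{j\ge1}\int P_{\tau_j}B\cdot(f-P_{\tau_j}f),
\]
and $\|f-P_{\tau_j}f\|_{L^1}\le2(D2^{-j})^{\beta/2}\int w$. The series converges because $\beta>\alpha$.

(ii) By scaling take $t=1$. Since $(1+\epsilon)^{D/2}\le\sqrt\ee$, for $j\le3$ we have $|\nabla^j\Gamma_1(z)|\le C(1+|z|)^j\Gamma_1(z)\le C\epsilon^{-j/2}g_1(z)$. This settles increments with $|z-z'|\ge1$. For the others use the mean value theorem and
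\begin{equation}\label{eq:seg}
g_t(z'')\le\ee^{1/8}\max\{g_t(z),g_t(z')\},\qquad z''\in[z,z'],\ |z-z'|\le\sqrt t,
\end{equation}
which follows from $|z''|^2\ge\min\{|z|^2,|z'|^2\}-|z-z'|^2/4$.

(iii) Apply (i) to $f=vA\,\Gamma_t(x-\cdot)$, with $v$ a unit vector, and use (ii) with $\epsilon=1/D$.
\end{proof}

\subsection{Gaussian estimates}

Fix $x\in\R^D$ and $\tau\le T$. For a family $f=(f_t)_{0<t\le\tau}$, let $[f]_\theta$ be the least $M$ such that $f_t\prec_{\sqrt t}Mt^\theta g_t(\cdot-x)$ for all $t$. For $B\in C([0,\tau];C_b^1)$ we set
\[
(J_Bf)_t=-\int_0^t\mathrm{div}\,P_{t-r}(B_rf_r)\,dr,\qquad
\mathcal N_B=\sum_{j\ge0}J_B^j,\qquad\Lambda=\epsilon^{-3}\sup_t\|B_t\|_* .
\]
The next lemma is proved in Appendix \ref{app:B1}.

\begin{lemma}\label{lm:J}
For $\theta\ge\omega-\frac12$, with $C=C(\alpha,\beta,T)$,
\[
[J_Bf]_{\theta+\kappa}\le C\Lambda(2+\theta)^{-\zeta}[f]_\theta,\qquad
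[\mathcal N_Bf]_\theta\le C\exp\big(C(\Lambda\tau^\kappa)^{1/\zeta}\big)[f]_\theta .
\]
\end{lemma}

Let $q_t(x,y)$ be the transition density, from time $0$, of the diffusion with drift $B$. Duhamel's formula $q=\Gamma(\cdot-x)+J_Bq$ gives $q=\mathcal N_B\Gamma(\cdot-x)$ and $\nabla_xq=\mathcal N_B\nabla_x\Gamma(\cdot-x)$. Hence, for a unit vector $e$ and $\partial_e=e\cdot\nabla_x$,
\begin{equation}\label{eq:up}
[q]_0+[\partial_eq]_{-1/2}\le C\epsilon^{-1}\exp\big(C(\Lambda\tau^\kappa)^{1/\zeta}\big),
\end{equation}
with $C$ independent of $D$. The lower bound below is obtained by the classical chaining argument.

\begin{lemma}\label{lm:low}
Let $D=d$ and $\sup_t\|B_t\|_*\le M$. There is $c_M>0$ such that, for $p\ge2$, $\epsilon=c_M/p$ and $t^\kappa\le\epsilon^5$,
\[
\int\Big(\frac{g_t(y-x)}{q_t(x,y)}\Big)^pq_t(x,y)\,dy\le C^p .
\]
\end{lemma}

\begin{proof}
For small $c_M$, Lemma \ref{lm:J} gives $|q_t(x,\cdot)-\Gamma_t(\cdot-x)|\le\frac14g_t(\cdot-x)$. Moreover $g_t(z)\le2\Gamma_t(z)$ when $|z|^2\le t/\epsilon$. Thus $q_t(x,y)\ge\frac12\Gamma_t(y-x)$ when $|y-x|^2\le t/\epsilon$. The same holds on every subinterval of $[0,t]$.

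For general $y$ put $z=(y-x)/\sqrt t$ and cut $[0,t]$ into $j=\lfloor4\epsilon|z|^2\rfloor+1$ equal steps. By Chapman--Kolmogorov, $q_t(x,y)\ge2^{-j}\Gamma_t(y-x)\,\pi$. Here $\pi$ is the probability that all $j$ increments of the Brownian bridge from $x$ to $y$ have length at most $\sqrt{t/(j\epsilon)}$. These increments are distributed as $(y-x)/j+\sqrt{t/j}\,(Z_l-\bar Z)$, where the $Z_l$ are independent standard Gaussians with average $\bar Z$. Therefore $\pi\ge\PP(|Z_1|\le1/4)^j$.

It follows that $g_t(y-x)/q_t(x,y)\le C\ee^{C\epsilon|z|^2}$, with $C=C(d)$. Raise this to the power $p-1$ and integrate against $g_t(y-x)$, with $c_M$ small.
\end{proof}

\begin{lemma}\label{lm:stab}
Let $B^j\in C_TC_b^1$ converge to $B$ in $C_T\shc^{-\alpha'}$, with $0<\alpha'<\beta$. Then the solutions to rMP$(B^j,\nu)$ converge weakly to the solution to rMP$(B,\nu)$.
\end{lemma}

\begin{proof}
This continuity property goes back to \cite{IRmp}, and we recall the argument. By \eqref{eq:up}, with $\alpha'$ in place of $\alpha$, we have $\E|X_t-X_s|^4\le C|t-s|^2$ uniformly in $j$. So the laws are tight. By (R1) the solutions $f^j$ to \eqref{eq:Kolm} with drift $B^j$ converge uniformly to $f$. The martingale property of the bounded processes $f^j(t,X_t)-\int_0^tg(r,X_r)dr$ therefore passes to every limit point. We conclude by (R2).
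\end{proof}

\section{The McKean--Vlasov equation and its flow}\label{sec:flow}

In this section $D=d$. Consider smooth $b$ and a drift $B=Ab$, with $A$ smooth in space and $\sup_t\|A_t\|_{\shc^\beta}\le C$. Then $\|B_t\|_*\le C$ by Lemma \ref{lm:pair}. For a family $A'$, let $\{A'\}_\theta$ be the least $M$ such that $A'_t\prec_{\sqrt t}Mt^\theta$ on $(0,\tau]$. We set
\[
S_{A'}f=\mathcal N_BJ_b(A'f).
\]
If $\epsilon^{-3}\tau^\kappa\le C$ and $\theta+\theta'\ge\omega-\frac12$, Lemma \ref{lm:J} gives
\begin{equation}\label{eq:S}
[S_{A'}f]_{\theta+\theta'+\kappa}\le C\epsilon^{-3}(2+\theta+\theta')^{-\zeta}\{A'\}_{\theta'}[f]_\theta .
\end{equation}

\subsection{Well-posedness for an arbitrary initial law}

\begin{proposition}\label{pr:MV}
Equation \eqref{eq:MV} has a unique solution $U$. The laws $U$ and $\PP^N$ are the weak limits of the corresponding laws for the mollified data.
\end{proposition}

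\begin{proof}
The claim on $\PP^N$ follows from Remark \ref{rmk:conv} and Lemma \ref{lm:stab} in dimension $dN$.

For the mollified data the coefficients are bounded and Lipschitz, so \eqref{eq:MV} has a classical solution $U^j$ \cite{Sz}. By \eqref{eq:up} the sequence $(U^j)$ is tight. Along a subsequence converging to some $U$, Skorokhod's representation shows that $P_{1/j}K*U^j_t(z)\to K*U_t(z)$ uniformly in $(t,z)$. By Remark \ref{rmk:conv} and Lemma \ref{lm:stab}, $U$ solves \eqref{eq:MV}.

Let $U,U'$ be two solutions and put $A=F(K*U_\cdot)$, $A'=F(K*U'_\cdot)$. Suppose that $A=A'$ on $[0,s]$, which is true for $s=0$. If $A,A',b$ are mollified in space, the transition densities from time $s$ satisfy $q-q'=S_{A-A'}q'$. Apply \eqref{eq:S} with $\epsilon=1/d$, and remove the mollification by Lemma \ref{lm:stab} and lower semicontinuity. This gives
\[
\|U_t-U'_t\|_\TV\le C(t-s)^\kappa\sup_{s\le r\le t}\|A_r-A'_r\|_{\shc^\beta}\le C(t-s)^\kappa\sup_{s\le r\le t}\|U_r-U'_r\|_\TV ,
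\]
where the last step uses that $F'$ is Lipschitz. So $A=A'$ up to time $s+c$. By iteration $A=A'$ on $[0,T]$, and $U=U'$ by (R2).
\end{proof}

\subsection{A regularised flow and its backward equation}

From here to the end of Section \ref{ssc:init} the data are smooth. Our constants do not depend on this smoothness.

Second derivatives of the flow involve the product of $b$ with $F''$, which requires H\"older regularity of $F''$. For this reason we regularise $F$ at the scale of the fluctuations. Fix $N$ and set
\[
F_t=P_{t/N}F,\qquad L=N^{(\beta-\gamma)/2}\in[1,N^{1/4}].
\]
For $0<t\le T$ we have
\begin{equation}\label{eq:Ft}
\partial_tF_t=\frac{F_t''}{2N},\qquad\|F_t\|_{C_b^2}\le C,\qquad\|F_t''\|_{\shc^\beta}\le CLt^{-\beta/2}.
\end{equation}

Fix times $\bt=(t_0,\dots,t_n)$ with $0=t_0<t_1<\dots<t_n\le T$.

\begin{definition}
Let $s<t_n$, $\vartheta\in[0,1]$ and let $m$ be a probability on $\R^d$. Let $(m_t)_{t\ge s}$ be the marginals of the McKean--Vlasov diffusion with $m_s=m$ and drift $A_tb_t$, where
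\[
A_t=F_{\vartheta(t-s)}(a_t),\qquad a_t=K*m_t .
\]
We denote by $\Pi^{m,\vartheta}_{s,x}$ the law of $(Y_{t_l})_{t_l>s}$, where $Y$ is the diffusion with drift $Ab$ and $Y_s=x$. Unless $\vartheta$ is displayed, it equals $1$.
\end{definition}

\begin{notation}
A \emph{direction} $\sigma$ is either a signed measure with $\|\sigma\|_\TV\le2$, or a functional $\sigma_{z,e}:\varphi\mapsto\partial_e\varphi(z)$, with $e$ in the canonical basis. One and two dots denote the first and second derivatives with respect to $m$ in the direction $\sigma$. A hat denotes the derivative obtained by perturbing $F_{t-s}$ in the direction $h(t)F''_{t-s}$, where $h$ is continuous and $|h|\le1$.
\end{notation}

The next lemma gives a meaning to these derivatives. It is a variant of the backward equation of \cite{BLPR}, and it is proved in Appendix \ref{app:B2}.

\begin{lemma}\label{lm:master}
Let $\varphi$ be a tensor product of $C_b^\infty$ functions and $u(s,x,m)=\langle\Pi^m_{s,x},\varphi\rangle$, for $t_{l-1}\le s<t_l$. Then $A\in C([s,T];C_b^4)$ and $u(s,\cdot,m)\in C_b^4$ extend to smooth functions of $m\in(C_b^4)^*$ near each probability measure. They are also differentiable with respect to $\vartheta$ and to the above perturbation of $F$. The derivatives of $u$ are bounded and continuous in $s$. With $\mathcal A_z=\frac12\Delta_z+F(K*m(z))b_s(z)\cdot\nabla_z$ and $h\equiv1$,
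\begin{equation}\label{eq:master}
\partial_su+\mathcal A_xu+\int\mathcal A_z\big(\partial_mu[\delta_z]\big)\,m(dz)=-\frac{\hat u}{2N}.
\end{equation}
\end{lemma}

We now estimate the derivatives of $A$ independently of the smoothness of the data.

\begin{proposition}\label{pr:A}
For every direction $\sigma$ and $r=t-s>0$,
\[
\dot A_t\prec_{\sqrt r}Cr^\omega,\qquad\hat A_t\prec_{\sqrt r}CLr^\omega,\qquad\ddot A_t\prec_{\sqrt r}CLr^{\omega-1/2}.
\]
If $\sigma$ is a measure, then $\ddot A_t\prec_{\sqrt r}CLr^\omega$.
\end{proposition}

\begin{proof}
Shift time so that $s=0$, and take $\epsilon=1/d$. Differentiating $q=\Gamma(\cdot-x)+J_b(Aq)$ gives
\begin{equation}\label{eq:dq}
\dot q=S_{\dot A}q,\qquad\partial_e\dot q=S_{\dot A}\partial_eq,\qquad\hat q=S_{\hat A}q,\qquad\ddot q=S_{\ddot A}q+2S_{\dot A}\dot q .
\end{equation}
Below, brackets act on the starting point $x$, so that $m_t=\langle m,q_t\rangle$. We use the elementary bounds
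\[
K*f\prec_{\sqrt t}C\|f\|_{L^1},\qquad F_t'(a_t)\prec_{\sqrt t}C,\qquad\nabla^jP_tK\prec_{\sqrt t}Ct^{(\beta-j)/2}\quad(j=1,2).
\]

\emph{Step 1: regularity of $F_t''(a_t)$.} By Duhamel's formula,
\[
\nabla a_t(y)=\nabla P_tK*m(y)-\int m(dx)\int_0^t\!\!\int\nabla^2P_{t-r}K(y-z)B_r(z)q_r(x,z)\,dz\,dr .
\]
By Lemma \ref{lm:pair}(i) and \eqref{eq:up}, the inner integral is at most $C(t-r)^{\beta/2-1}(r\wedge(t-r))^{-\alpha/2}$. This is integrable since $\beta>\alpha$. Thus $|\nabla a_t|\le Ct^{-1/2}$, and \eqref{eq:Ft} gives
\begin{equation}\label{eq:F2}
F_t''(a_t)\prec_{\sqrt t}CLt^{-\beta/2}.
\end{equation}

\emph{Step 2: the linearised equation.} Put $(\mathcal TA')_t=F_t'(a_t)\,K*\langle m,(S_{A'}q)_t\rangle$. By \eqref{eq:dq},
\begin{align*}
\dot A&=F_t'(a_t)\,K*\langle\sigma,q\rangle+\mathcal T\dot A,\qquad\qquad\hat A=hF_t''(a_t)+\mathcal T\hat A,\\
\ddot A&=F_t''(a_t)\dot a^2+2F_t'(a_t)\,K*\big(\langle\sigma,\dot q\rangle+\langle m,S_{\dot A}\dot q\rangle\big)+\mathcal T\ddot A,
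\end{align*}
where $\dot a=K*(\langle\sigma,q\rangle+\langle m,\dot q\rangle)$. For $\theta\ge\omega-\frac12$, \eqref{eq:S} gives $\{\mathcal TA'\}_{\theta+\kappa}\le C(2+\theta)^{-\zeta}\{A'\}_\theta$. Hence $\{\mathcal T^jA'\}_\theta\le C^j(j!)^{-\zeta}\{A'\}_\theta$. Consequently $A'=f+\mathcal TA'$ implies $\{A'\}_\theta\le C\{f\}_\theta$, provided that $\{A'\}_\theta<\infty$. For $\theta\le0$ this finiteness holds for the three derivatives, by Lemma \ref{lm:master}. It remains to bound the source terms.

\emph{Step 3: the sources.} The bound on $\hat A$ follows from \eqref{eq:F2}, since $-\beta/2\ge\omega$.

If $\sigma$ is a measure, then $\|\langle\sigma,q_t\rangle\|_{L^1}\le2$. So $\{\dot A\}_0+\{\dot a\}_0\le C$, and the source $f$ of $\ddot A$ satisfies $\{f\}_{-\beta/2}\le CL$.

If $\sigma=\sigma_{z,e}$, write $\partial_eq=\partial_e\Gamma(\cdot-x)+\mathcal N_BJ_B\partial_e\Gamma(\cdot-x)$ at $x=z$. Convolved with $K$, the first term is $\prec_{\sqrt t}Ct^\omega$. The second has $L^1$ norm at most $Ct^{\kappa-1/2}\le Ct^\omega$. Hence $\{\dot A\}_\omega+\{\dot a\}_\omega\le C$. Then \eqref{eq:F2} gives $F_t''(a_t)\dot a_t^2\prec_{\sqrt t}CLt^{\beta/2-1}$, and $\beta/2-1=\omega-\frac12$. By \eqref{eq:S}, the $L^1$ norms of $\partial_e\dot q_t$ and $(S_{\dot A}\dot q)_t$ are at most $Ct^{\omega-1/2}$. This bounds the source of $\ddot A$.
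\end{proof}

\subsection{$L^p$ estimates of logarithmic derivatives}

For $s<t_n$ we set
\[
\fd_s=\min\{t_l-s:t_l>s\},\qquad\psi(s)=n^{\alpha/2}\fd_s^{-1/2}+n^\alpha .
\]
Since $\sum_l\sqrt{t_l-t_{l-1}}\le\sqrt{nT}$, we have
\begin{equation}\label{eq:psi}
\int_0^{t_n}\psi(s)\,ds\le Cn^{(1+\alpha)/2}.
\end{equation}

\begin{proposition}\label{pr:score}
Let $\Pi=\Pi^m_{s,x}$. All the derivatives below are signed measures of total mass zero.
\begin{itemize}
\item[(i)] For all $p\ge2$ and all directions,
\begin{gather*}
\|\partial_e\Pi\|_{p,\Pi}\le p^C\fd_s^{-1/2},\qquad\|\dot\Pi\|_{p,\Pi}\le p^Cn^{\alpha/2},\\
\|\partial_e\dot\Pi\|_{p,\Pi}+\|\ddot\Pi\|_{p,\Pi}+\|\hat\Pi\|_{p,\Pi}\le p^CL\psi(s).
\end{gather*}
\item[(ii)] Let $\sigma$ be a measure and $\Pi'=\Pi^{m',\vartheta'}_{s,x}$, for any $m'$ and $\vartheta'\in[0,1]$. Then
\[
\|\Pi\|_{2,\Pi'}+\|\dot\Pi\|_{2,\Pi'}\le C_n,\qquad\|\ddot\Pi\|_{2,\Pi'}+\|\hat\Pi\|_{2,\Pi'}\le C_nL .
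\]
\item[(iii)] With $\Pi^0=\Pi^{m,0}_{s,x}$, we have $\|\Pi-\Pi^0\|_\TV\le CL\psi(s)/N$ and $\|\Pi-\Pi^0\|_{2,\Pi^0}\le C_nL/N$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take $\epsilon=c/p$ as in Lemma \ref{lm:low}. Cut each interval determined by $s$ and the $t_l>s$ into $\lceil T\epsilon^{-5/\kappa}\rceil$ equal parts. This gives a grid $s=r_0<\dots<r_{n'}$ with $n'\le p^Cn$ and $r_1-s\ge p^{-C}\fd_s$. The norms decrease under marginalisation, so we may replace $\Pi$ by the law of $Y$ on this grid. Its density is a product $\prod_lq^l(y_{l-1},y_l)$ of transition densities, with $y_0=x$.

Put $\tau_l=r_l-r_{l-1}$, $s_l=r_l-s$ and $\eta_l=s_l^\omega\tau_l^\kappa$. For $0<r\le\tau_l$ we have $s_{l-1}+r\ge rs_l/\tau_l$. So, on the $l$-th step and with time origin $r_{l-1}$, Proposition \ref{pr:A} gives
\[
\{\dot A\}_\omega+L^{-1}\{\hat A\}_\omega\le C(s_l/\tau_l)^\omega,\qquad\{\ddot A\}_{\omega-1/2}\le CL(s_l/\tau_l)^{\omega-1/2}.
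\]
Write $g^l=g_{\tau_l}(y_l-y_{l-1})$. By \eqref{eq:up}, \eqref{eq:S} and \eqref{eq:dq},
\begin{equation}\label{eq:step}
\begin{gathered}
|\dot q^l|+L^{-1}|\hat q^l|\le p^C\eta_lg^l,\qquad|\ddot q^l|\le p^C(L\fd_s^{-1/2}\eta_l+\eta_l^2)g^l,\\
|\partial_eq^1|\le p^C\fd_s^{-1/2}g^1,\qquad|\partial_e\dot q^1|\le p^C\fd_s^{-1/2}\eta_1g^1 .
\end{gathered}
\end{equation}
By H\"older's inequality and $\beta>\alpha$,
\[
\sum_l\eta_l^2=\sum_l\Big(s_l^{-\frac{1-\beta}{1-\alpha}}\tau_l\Big)^{1-\alpha}\le(n')^\alpha\Big(\int_0^Tr^{-\frac{1-\beta}{1-\alpha}}dr\Big)^{1-\alpha}\le p^Cn^\alpha .
\]

Each derivative of $q^l$ integrates to zero in $y_l$. Thus $Z_l=\dot q^l/q^l$, $\ddot q^l/q^l$ and $\hat q^l/q^l$ are martingale differences under $\Pi$. By Lemma \ref{lm:low}, their conditional $L^p$ norms are at most $C$ times the coefficients of $g^l$ in \eqref{eq:step}. The same holds for the two ratios involving $\partial_e$. Finally,
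\begin{gather*}
\frac{\partial_e\Pi}\Pi=\frac{\partial_eq^1}{q^1},\qquad\frac{\dot\Pi}\Pi=\sum_lZ_l,\qquad\frac{\hat\Pi}\Pi=\sum_l\frac{\hat q^l}{q^l},\\
\frac{\partial_e\dot\Pi}\Pi=\frac{\partial_e\dot q^1}{q^1}+\frac{\partial_eq^1}{q^1}\sum_{l\ge2}Z_l,\qquad
\frac{\ddot\Pi}\Pi=\sum_l\frac{\ddot q^l}{q^l}+2\sum_lZ_l\sum_{l'<l}Z_{l'} .
\end{gather*}
Now (i) follows from \eqref{eq:Burk}, applied twice to the last sum.

(ii) Use the grid for $p=2$. When $\sigma$ is a measure, the last claim of Proposition \ref{pr:A} removes the factor $\fd_s^{-1/2}$ from the bound on $\ddot q^l$. So the densities of $\Pi,\dot\Pi,L^{-1}\ddot\Pi,L^{-1}\hat\Pi$ are at most $C_n\prod_lg^l$ in absolute value. Apply Lemma \ref{lm:low} to each transition density of $\Pi'$.

(iii) The estimates above used only the two inequalities in \eqref{eq:Ft}. They therefore hold for $\vartheta\in(0,1]$, with $L\vartheta^{-\beta/2}$ in place of $L$. Moreover $\partial_\vartheta\Pi^{m,\vartheta}_{s,x}$ is $T/(2N)$ times the hat derivative with $h(t)=(t-s)/T$. Integrate over $\vartheta$.
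\end{proof}

\section{The particle system}\label{sec:IPS}

Fix $1\le k\le N$ and put
\[
\varrho=\frac{k+L\sqrt k}N .
\]
Up to a factor $2$, the bracket in \eqref{eq:main} is $\varrho^2$.

\subsection{Interpolation with independent particles}

In this subsection and the next, the particles start from an arbitrary \emph{deterministic} configuration. For $s\le t_n$ we define a random product measure and its mean by
\[
G_s=\bigotimes_{i\le k}\Big(\delta_{(X^i_{t_l})_{t_l\le s}}\otimes\Pi^{\mu^N_s}_{s,X^i_s}\Big),\qquad R_s=\E\,G_s .
\]
The second factor is absent when $s=t_n$. Thus $R_0$ is a product measure, and $R_{t_n}$ is the law of the first $k$ particles at the times $\bt$.

\begin{proposition}\label{pr:interp}
We have $R_{s'}-R_s=\int_s^{s'}\E[\xi_rG_r]\,dr$, where the random functions $\xi_r$ satisfy, for all $p\ge2$,
\begin{equation}\label{eq:xi}
\|\xi_r\|_{L^p(G_r)}\le v_p(r):=\frac{C\psi(r)}N\Big(pk+p^Ck^{\frac12+\frac1p}+p^CL\sqrt k\Big).
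\end{equation}
\end{proposition}

\begin{proof}
Test $G_s$ against a tensor product $\varphi$ of $C_b^\infty$ functions. The process $\langle G_s,\varphi\rangle$ is continuous, also at the times $t_l$. On $[t_{l-1},t_l)$ it is a factor known at time $t_{l-1}$, multiplied by $\prod_{i\le k}V_i(s,X_s)$. Here $V_i(s,x)=u_i(s,x_i,\frac1N\sum_j\delta_{x_j})$, with $u_i$ as in Lemma \ref{lm:master}.

Let a superscript $j,e$ refer to the direction $\sigma_{x_j,e}$, and let $\partial_{j,e}=e\cdot\nabla_{x_j}$. The chain rule gives
\begin{align*}
\partial_{j,e}V_i&=1_{i=j}\,\partial_eu_i+\tfrac1N\dot u_i^{j,e},\\
\partial_{j,e}^2V_i&=1_{i=j}\big(\partial_e^2u_i+\tfrac2N\partial_e\dot u_i^{i,e}\big)+\tfrac1N(e\cdot\nabla_z)^2\partial_mu_i[\delta_z]\big|_{z=x_j}+\tfrac1{N^2}\ddot u_i^{j,e}.
\end{align*}
In $\partial_e\dot u_i^{i,e}$ the direction is held fixed. Let $\mathcal L^N=\partial_s+\frac12\Delta+\mathcal B^N\cdot\nabla$. By \eqref{eq:master}, all terms containing a pointwise value of $b$ cancel, and
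\[
N\mathcal L^NV_i=-\tfrac12\hat u_i+\sum_e\partial_e\dot u_i^{i,e}+\frac1{2N}\sum_{j,e}\ddot u_i^{j,e}.
\]
Moreover
\[
\mathcal L^N\prod_iV_i=\sum_i\mathcal L^NV_i\prod_{i'\ne i}V_{i'}+\frac12\sum_{i\ne i'}\sum_{j,e}\partial_{j,e}V_i\,\partial_{j,e}V_{i'}\prod_{i''\ne i,i'}V_{i''}.
\]

Write $\Pi_i=\Pi^{\mu^N_r}_{r,X^i_r}$. Let $f_i^e$, $z_i^{j,e}$ and $w_i$ be the densities with respect to $\Pi_i$ of
\[
\partial_e\Pi_i,\qquad\dot\Pi_i^{j,e},\qquad-\tfrac12\hat\Pi_i+\sum_e\partial_e\dot\Pi_i^{i,e}+\frac1{2N}\sum_{j,e}\ddot\Pi_i^{j,e},
\]
respectively. It\^o's formula gives the claimed identity, tested against $\varphi$, with
\[
N\xi_r=\sum_{i\le k}w_i+\sum_e\sum_{i\ne i'\le k}f_i^ez_{i'}^{i,e}+\frac1{2N}\sum_{j\le N}\sum_e\sum_{i\ne i'\le k}z_i^{j,e}z_{i'}^{j,e}.
\]
Each function with lower index $i$ depends only on the $i$-th block of variables and is centred under $G_r$. The blocks are independent under $G_r$. We apply \eqref{eq:Burk} to the first sum and Lemma \ref{lm:U} to the sums over $i\ne i'$. With Proposition \ref{pr:score}(i), this gives \eqref{eq:xi}. By \eqref{eq:psi} both sides of the identity are finite measures, so they coincide.
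\end{proof}

\begin{corollary}\label{cor:mom}
$\E|X^1_t-X^1_s|^p\le C_p|t-s|^{p/2}$ for all $p\ge1$.
\end{corollary}

\begin{proof}
By the Markov property we may take $s=0$. Let $\phi(t)=\E|X^1_t-X^1_0|^p$, which is bounded since the data are smooth. Apply Proposition \ref{pr:interp} with $k=n=1$ and $t_1=t$. The Cauchy--Schwarz inequality and \eqref{eq:up} give
\[
\phi(t)\le C_pt^{p/2}+C_p\int_0^t(t-r)^{-1/2}\big(\phi(r)+t^{p/2}\big)dr .
\]
We conclude by the fractional Gronwall lemma.
\end{proof}

\subsection{The entropy for a deterministic initial configuration}

\begin{proposition}\label{pr:dyn}
$\|R_{t_n}-R_0\|_\TV\le Cn^{(1+\alpha)/2}\varrho$ and $H(R_{t_n}|R_0)\le C_n\varrho^2$.
\end{proposition}

\begin{proof}
Write $P=R_{t_n}$ and $Q=R_0$.

\emph{Step 1: a crude bound.} We claim that $h=dP/dQ$ exists and that
\begin{equation}\label{eq:crude}
I_1(P|Q)\le\ee^{M_N},\qquad M_N=C_nN^C .
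\end{equation}
By marginalisation we may take $k=N$, and use the grid and the value of $\epsilon$ from the proof of Proposition \ref{pr:score} with $p=2$. Lemma \ref{lm:pair}(iii) gives $\|\mathcal B^N_t\|_*\le CN^3$. Apply \eqref{eq:up} with $D=dN$ and with $\epsilon/N$ in place of $\epsilon$. On a step of length $\tau$, the transition density of the system is then at most
\[
\ee^{CN^C}\,\Gamma_{(1+\epsilon/N)\tau}(y-x)\le\ee^{CN^C}\,2^{dN/2}\prod_{i\le N}g_\tau(y_i-x_i).
\]
By Lemma \ref{lm:low}, each of the at most $Cn$ steps contributes a factor at most $\ee^{CN^C}$ to $I_1$. This proves \eqref{eq:crude}.

\emph{Step 2: bounds of Hellinger type.} For a Borel set $E$, H\"older's inequality gives, for almost every $r$ and all $p\ge2$,
\begin{equation}\label{eq:speed}
\Big|\frac d{dr}R_r(E)\Big|^p\le R_r(E)^{p-1}\,\E\int_E|\xi_r|^p\,dG_r .
\end{equation}
So, for a finite partition $(E_j)$ and $\iota>0$, the curve $r\mapsto((R_r(E_j)+\iota)^{1/p})_j$ has speed at most $v_p(r)$ in $\ell^p$. Let $\iota\to0$ and use \eqref{eq:psi}. For $p\in\{2,4\}$ we get
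\[
\Big(\sum_j|P(E_j)^{1/p}-Q(E_j)^{1/p}|^p\Big)^{1/p}\le Cn^{(1+\alpha)/2}\varrho .
\]
For $p=2$ we take the supremum over partitions. For $p=4$ we use $E=\{h>16\}$, which satisfies $Q(E)\le P(E)/16$. We obtain
\begin{equation}\label{eq:Hel}
\int(\sqrt h-1)^2dQ\le Cn^{1+\alpha}\varrho^2,\qquad P(h>16)\le C_n\varrho^4 .
\end{equation}
The first inequality implies the total variation bound.

\emph{Step 3: the tails of $\log h$.} Let $p_N=5+\log^2N$. Since $L\le N^{1/4}$, we have $v_p\le Cp\psi$ for $4\le p\le p_N$. Fix $E$ and put $y(r)=R_r(E)+\ee^{-p_N}\le2$. Use \eqref{eq:speed} with $p=\max\{4,\log(1/y(r))\}\le p_N$, for which $y(r)^{-1/p}\le\ee$. This gives
\[
y'\le C\psi\,y\log(\ee^5/y).
\]
Hence $\log(\ee^5/y(t_n))\ge c_n\log(\ee^5/y(0))$, and so
\[
P(E)\le\ee^5\big(Q(E)+\ee^{-p_N}\big)^{c_n}.
\]
Take $E=\{h>\ee^u\}$, so that $Q(E)\le\ee^{-u}$. We use this bound for $u\le2M_N$. For $u>2M_N$, \eqref{eq:crude} gives $P(E)\le\ee^{-u/2}$. Therefore
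\[
\int(\log_+h)^2dP=\int_0^\infty2u\,P(h>\ee^u)\,du\le C_n+CM_N^2\ee^{-c_np_N}\le C_n .
\]

\emph{Step 4.} On $\{h\le16\}$ we have $h\log h-h+1\le C(\sqrt h-1)^2$. Thus
\[
H(P|Q)\le C\int(\sqrt h-1)^2dQ+P(h>16)^{1/2}\Big(\int(\log_+h)^2dP\Big)^{1/2}\le C_n\varrho^2 ,
\]
by \eqref{eq:Hel} and Step 3.
\end{proof}

\subsection{Averaging over the initial configuration}\label{ssc:init}

Now $X_0\sim\nu^{\otimes N}$. Let $Q^1=\E\,G_0$. By convexity, Proposition \ref{pr:dyn} gives
\begin{equation}\label{eq:Q1}
\|\PP^{N,k}_\bt-Q^1\|_\TV\le Cn^{(1+\alpha)/2}\varrho,\qquad H(\PP^{N,k}_\bt|Q^1)\le C_n\varrho^2 .
\end{equation}

\begin{proposition}\label{pr:init}
We have $H(\PP^{N,k}_\bt|U_\bt^{\otimes k})\le C_n\varrho^2$. If $t_l=lT/n$, then also
\[
\|\PP^{N,k}_\bt-U_\bt^{\otimes k}\|_\TV\le C_k\,n^{(1+\alpha)/2}L/N .
\]
\end{proposition}

\begin{proof}
Let $\bar\Pi^{m,\vartheta}=\nu(dx)\Pi^{m,\vartheta}_{0,x}(dy)$, so that $U_\bt=\bar\Pi^{\nu,0}$. We remove the first $k$ particles from the empirical measure by setting
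\[
m^*=\frac kN\nu+\frac1N\sum_{j>k}\delta_{X^j_0},\qquad
Q^2=\E\bigotimes_{i\le k}\big(\delta_{X^i_0}\otimes\Pi^{m^*}_{0,X^i_0}\big)=\E\big(\bar\Pi^{m^*}\big)^{\otimes k}.
\]
We apply Lemma \ref{lm:conc} three times. Each time its hypotheses follow from Taylor's formula and Proposition \ref{pr:score}.

\emph{Step 1: from $Q^1$ to $Q^2$.} Put $\Pi_i^*=\Pi^{m^*}_{0,X^i_0}$ and $\chi_i=\|\Pi^{\mu^N_0}_{0,X^i_0}-\Pi_i^*\|_{2,\Pi_i^*}$. By convexity, H\"older's inequality and exchangeability,
\[
I_\lambda(Q^1|Q^2)\le\E\prod_{i\le k}(1+\chi_i^2)^\lambda\le\E\,\ee^{\lambda k\chi_1^2}.
\]
Condition on $X^1_0$ and on $(X^j_0)_{j>k}$. Apply Lemma \ref{lm:conc} to $\Psi(m)=\Pi^m_{0,X^1_0}$ in the norm $\|\cdot\|_{2,\Pi_1^*}$, with $I=\{2,\dots,k\}$ and $m^0=m^*+(\delta_{X^1_0}-\nu)/N$. Here $M_1=C_n$ and $M_2=C_nL$. We get $\chi_1\le C_nL/N+Z$, where $\E\exp(c_nN^2Z^2/k)\le2$. Take $\lambda=\min\{1,c_n/2\}$. Since $k\le N$, Jensen's inequality gives
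\begin{equation}\label{eq:Q2}
\log I_\lambda(Q^1|Q^2)\le C_n\varrho^2 .
\end{equation}

\emph{Step 2: from $Q^2$ to $U_\bt^{\otimes k}$.} Let $\Theta=d\bar\Pi^{m^*}/dU_\bt-1$, a random element of $L^2(U_\bt)$. Apply Lemma \ref{lm:conc} with $m^0=\nu$ and $I=\{k+1,\dots,N\}$. Together with Proposition \ref{pr:score}(iii) and $L\le\sqrt N$, it gives
\[
\|\E\Theta\|\le C_nL/N,\qquad\E\exp(c_nN\|\Theta\|^2)\le2 .
\]
Let $\Theta'$ be an independent copy of $\Theta$ and $Y=\langle\Theta,\Theta'\rangle\ge-1$. Then $\E Y=\|\E\Theta\|^2$ and $\E\,\ee^{c_nN|Y|}\le2$. For $k\le c_nN/2$ it follows that
\[
I_1(Q^2|U_\bt^{\otimes k})=\E(1+Y)^k\le1+k\,\E Y+k^2\,\E\big[Y^2\ee^{k|Y|}\big]\le1+C_n\varrho^2 .
\]
For $k=N$ the variable $Y$ is deterministic, and $\log I_1\le NY\le C_n\varrho^2$.

In both cases the entropy bound follows from \eqref{eq:Q1}, \eqref{eq:Q2} and two applications of \eqref{eq:tri}. If $c_nN/2<k<N$, the entropy is at most its value for $k=N$. That value is bounded by $C_n$, hence by $C_n'k^2/N^2$.

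\emph{Step 3: total variation.} Condition on $X^1_0,\dots,X^k_0$. Apply Lemma \ref{lm:conc} in $L^1$ to $\Psi(m)=\bigotimes_{i\le k}\Pi^m_{0,X^i_0}$, with $I=\{k+1,\dots,N\}$ and $m^0=\nu+\frac1N\sum_{j\le k}(\delta_{X^j_0}-\nu)$. For the uniform grid $\psi(0)\le Cn^{(1+\alpha)/2}$. So Proposition \ref{pr:score}(i) allows $M_1=M_2=C_kLn^{(1+\alpha)/2}$. Since $\|m^0-\nu\|_\TV\le2k/N$, Proposition \ref{pr:score}(iii) then gives
\[
\|Q^1-U_\bt^{\otimes k}\|_\TV\le C_k\,n^{(1+\alpha)/2}L/N .
\]
We conclude by \eqref{eq:Q1}.
\end{proof}

\subsection{Propagation of chaos}

We return to general data. Let $d_{BL}(P,Q)$ be the supremum of $\langle P-Q,\Phi\rangle$ over functionals with $|\Phi|\le1$ which are $1$-Lipschitz for the uniform norm on paths.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:b} and \ref{ass:F} hold, let $\nu$ be any probability on $\R^d$, and let $U$ be the solution to \eqref{eq:MV}. For all $1\le k\le N$ the following hold.
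\begin{itemize}
\item[(i)] For all $0=t_0<t_1<\dots<t_n\le T$,
\[
H\big(\PP^{N,k}_\bt\,\big|\,U_\bt^{\otimes k}\big)\le C_n\Big(\frac{k^2}{N^2}+\frac k{N^{2-\beta+\gamma}}\Big).
\]
If $\gamma>\alpha$, this entropy is at most $C_nk^2/N^2$, and $\|\PP^{N,k}_\bt-U_\bt^{\otimes k}\|_\TV\le C_nk/N$.
\item[(ii)] On path space,
\[
d_{BL}(\PP^{N,k},U^{\otimes k})\le C_kN^{-\frac{2-\beta+\gamma}{2(2+\beta)}}\le C_kN^{-3/10}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{pr:MV} and lower semicontinuity, it suffices to treat smooth data. The first bound in (i) is then Proposition \ref{pr:init}. If $\gamma>\alpha$, apply it with $\gamma$ in place of $\beta$, and use Pinsker's inequality.

For (ii), replace each path by its piecewise linear interpolation at the times $lT/n$. Let $\eta=\frac{1+\alpha}{2(1+\beta)}<\frac12$. By Corollary \ref{cor:mom}, \eqref{eq:up} and Kolmogorov's criterion, the expected uniform error is at most $C_kn^{-\eta}$ under both laws. By Proposition \ref{pr:init},
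\[
d_{BL}(\PP^{N,k},U^{\otimes k})\le C_k\big(n^{-\eta}+n^{\eta(1+\beta)}L/N\big).
\]
Choose $n$ such that $n^\eta$ is of order $(N/L)^{1/(2+\beta)}$.
\end{proof}

\begin{corollary}\label{cor:emp}
The empirical measures $\mu^N$ converge in probability to $U$, for the weak topology of measures on $\Omega^d_T$. If $\Phi$ is a Borel function of the path at $n$ times and $|\Phi|\le1$, then $\E\langle\mu^N-U,\Phi\rangle^2\le C_n/N$.
\end{corollary}

\begin{proof}
The law $\PP^N$ is exchangeable, as a limit of exchangeable laws. The convergence follows from (ii) with $k=2$ and \cite[Proposition 2.2]{Sz}. For the second claim apply \eqref{eq:DV} to $f=cN\langle\mu^N-U,\Phi\rangle^2$. The entropy is bounded by (i) with $k=N$, and the exponential moment by Hoeffding's inequality.
\end{proof}

\subsection{Optimality of the entropy bound}

The Gaussian example of \cite{La} has an unbounded drift, so we give examples within our class.

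\begin{theorem}\label{thm:opt}
Let $d=1$ and $K=\Gamma_1$.
\begin{itemize}
\item[(i)] There are smooth $F,b$, a law $\nu$ and $t,c>0$ such that $H(\PP^{N,k}_t|U_t^{\otimes k})\ge ck^2/N^2$ for all $N\ge4$ and $2\le k\le N$.
\item[(ii)] Let $\nu=\delta_0$. There are smooth $F^{(N)},b^{(N)}$, satisfying Assumptions \ref{ass:b} and \ref{ass:F} with norms bounded in $N$, such that the corresponding laws obey
\[
H(\PP^{N,k}_T|U_T^{\otimes k})\ge c\,k/N^{2-\alpha+\gamma}
\]
for all large $N$ and all $k\le N$.
\end{itemize}
\end{theorem}

Thus, for $\gamma<\alpha$, no bound $Ck^2/N^2$ holds with $C$ depending only on the norms of the data. We leave the endpoint $\gamma=\alpha$ open.

\begin{proof}
(i) Take $b=1$, $F(u)=u$ on $[0,1]$ and $\nu=\frac12(\delta_0+\delta_1)$. Let $\mathcal E^k_t=\PP^{N,k}_t-U_t^{\otimes k}$. By Theorem \ref{thm:main}, $\|\mathcal E^k_t\|_\TV\le C/N$ for $k\le4$. For $\Phi\in C_b^\infty(\R^k)$ and $k\le3$, It\^o's formula gives
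\begin{align*}
\frac d{dt}\langle\mathcal E^k_t,\Phi\rangle={}&\langle\mathcal E^k_t,\tfrac12\Delta\Phi\rangle+\sum_{i\le k}\langle\mathcal E^{k+1}_t,K(x_i-x_{k+1})\partial_i\Phi\rangle\\
&+\frac1N\sum_{i,j\le k}\big\langle\PP^{N,k+1}_t,(K(x_i-x_j)-K(x_i-x_{k+1}))\partial_i\Phi\big\rangle .
\end{align*}
Hence $|\langle\mathcal E^k_t,\Phi\rangle|\le C_\Phi t/N$ for $k\le3$. Choose $\varphi\in C_b^\infty$ with $\varphi(0)=\varphi'(0)=1$, $\varphi(1)=-1$ and $\varphi'(1)=0$. Insert the last bound into the identity for $k=2$ and $\Phi=\varphi\otimes\varphi$. Since $\langle\nu,\varphi\rangle=0$, we get, uniformly in $N$,
\[
N\langle\mathcal E^2_t,\varphi\otimes\varphi\rangle=\tfrac t2\big(K(0)-K(1)\big)+O(t^2).
\]
The same holds for $\bar\varphi=\varphi-\langle U_t,\varphi\rangle$, because $\langle U_t,\varphi\rangle=O(t)$.

Fix a small $t$ and let $V=\frac1k\sum_{i\ne j}\bar\varphi(x_i)\bar\varphi(x_j)$. Its mean under $\PP^{N,k}_t$ is at least $c(k-1)/N$. Under $U_t^{\otimes k}$ it is centred, and Hoeffding's inequality gives $\log\int\ee^{uV}dU_t^{\otimes k}\le Cu^2$ for $|u|\le c$. Apply \eqref{eq:DV} to $uV$, with $u$ a small multiple of $k/N$.

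(ii) Let $\lambda=\sqrt N$ and $a_t=K*\Gamma_t=\Gamma_{1+t}$. Fix a non-zero $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$, and take
\[
F^{(N)}(u)=\lambda^{-2-\gamma}\cos(\lambda u),\qquad b^{(N)}_t=\lambda^\alpha\chi\cos(\lambda a_t).
\]
The norms of $F^{(N)}$ are bounded. Since $|a_t'|\ge c$ on $[1,2]$, an integration by parts gives $\|P_rb^{(N)}_t\|_\infty\le C\lambda^\alpha\min\{1,(\lambda\sqrt r)^{-1}\}\le Cr^{-\alpha/2}$. So $\|b^{(N)}_t\|_*\le C$.

All drifts are bounded by $\eta=\lambda^{\alpha-2-\gamma}$, and $\lambda\eta\to0$. By Girsanov's theorem and Pinsker's inequality, $\PP^N$ is within $C\lambda\eta$ of Wiener measure in total variation, and $U$ is within $C\eta$. In particular $\lambda\|K*U_t-a_t\|_\infty\to0$ uniformly in $t$. With independent Brownian motions $W^j$, we deduce
\begin{align*}
\eta^{-1}\!\int x\,U_T(dx)&=\int_0^T\E\big[(\chi\cos^2\lambda a_t)(W^1_t)\big]dt+o(1),\\
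\eta^{-1}\!\int x\,\PP^{N,1}_T(dx)&=\int_0^T\E\Big[(\chi\cos\lambda a_t)(W^1_t)\,\cos\Big(\frac\lambda N\sum_jK(W^1_t-W^j_t)\Big)\Big]dt+o(1).
\end{align*}
Given $W^1_t=x$, the central limit theorem shows that the last cosine has mean $\ee^{-v_t(x)/2}\cos\lambda a_t(x)+o(1)$, where $v_t(x)=\mathrm{Var}\,K(x-W^2_t)>0$. By dominated convergence and the Riemann--Lebesgue lemma, the difference of the two lines tends to
\[
\frac12\int_0^T\E\big[\big(\chi(1-\ee^{-v_t/2})\big)(W^1_t)\big]dt>0 .
\]
So the two means differ by at least $c\eta$. Now $U_T$ is the law of a Gaussian plus a variable bounded by $T$, so it is subgaussian uniformly in $N$. Applying \eqref{eq:DV} to a linear function gives $H(\PP^{N,1}_T|U_T)\ge c\eta^2=cN^{\alpha-2-\gamma}$. Superadditivity gives the factor $k$.
\end{proof}

\appendix
\section*{Appendices}

\section{Auxiliary probabilistic results}

The first lemma is a simple case of the moment inequalities for degenerate $U$-statistics of \cite{GLZ}.

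\begin{lemma}\label{lm:U}
Let $Y_1,\dots,Y_k$ be independent. Let $f_{ij}(Y_i)$ and $f'_{ij}(Y_j)$ be centred, with $L^p$ norms at most $p^Ma$ and $p^Ma'$ respectively, for all $p\ge2$. Then
\[
\Big\|\sum_{i\ne j}f_{ij}(Y_i)f'_{ij}(Y_j)\Big\|_p\le C_M\,aa'\big(pk+p^{2M+2}k^{\frac12+\frac1p}\big).
\]
\end{lemma}

\begin{proof}
Take $a=a'=1$. The sum is four times the average, over all subsets $I\subset\{1,\dots,k\}$, of $\sum_{i\in I}T_i$, where $T_i=\sum_{j\notin I}f_{ij}(Y_i)f'_{ij}(Y_j)$. Fix $I$. By \eqref{eq:Ros},
\[
\tau_i:=\E\big[|T_i|^p\,\big|\,Y_i\big]^{1/p}\le C_M\sqrt p\Big(\sum_jf_{ij}^2\Big)^{1/2}+Cp^{M+1}\Big(\sum_j|f_{ij}|^p\Big)^{1/p}.
\]
Hence $\|\tau_i\|_2\le C_M(\sqrt{pk}+p^{2M+1}k^{1/p})$ and $\|\tau_i\|_p\le C_Mp^{2M+1}\sqrt k$. Given $(Y_j)_{j\notin I}$, the $T_i$ are independent and centred. So \eqref{eq:Ros} and Minkowski's integral inequality give
\[
\Big\|\sum_{i\in I}T_i\Big\|_p\le C\sqrt p\Big(\sum_i\|\tau_i\|_2^2\Big)^{1/2}+Cp\Big(\sum_i\|\tau_i\|_p^p\Big)^{1/p}.\qedhere
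\]
\end{proof}

\begin{lemma}\label{lm:conc}
Let $\Psi$ map probabilities on $\R^d$ to a separable Banach space. Suppose that, for some bounded measurable $\Psi'$,
\begin{gather*}
\|\Psi(m')-\Psi(m)\|\le M_1\|m'-m\|_\TV,\\
\Big\|\Psi(m')-\Psi(m)-\int\Psi'(m,z)\,(m'-m)(dz)\Big\|\le M_2\|m'-m\|_\TV^2 .
\end{gather*}
Let $m=m^0+\frac1N\sum_{j\in I}(\delta_{Y_j}-\nu)$, where the $Y_j$ are independent with law $\nu$ and $m^0\ge|I|\nu/N$ is a probability. Then $\|\E\Psi(m)-\Psi(m^0)\|\le4M_2|I|/N^2$. If the space is a Hilbert space and $I\ne\emptyset$, then, with $c$ universal,
\[
\E\exp\Big(\frac{cN^2\|\Psi(m)-\E\Psi(m)\|^2}{M_1^2|I|}\Big)\le2 .
\]
\end{lemma}

\begin{proof}
Add the terms $(\delta_{Y_j}-\nu)/N$ one at a time. At each step the linear term has mean zero and the remainder is at most $4M_2/N^2$.

The Doob martingale of $\Psi(m)$ has $|I|$ increments, each bounded by $2M_1/N$. By \cite[Theorem 3.5]{Pi}, a Hilbert-valued martingale started at $0$ with increments bounded by $c_j$ exceeds $u$ in norm with probability at most $2\exp(-u^2/(2\sum c_j^2))$. Integrating this bound gives the second claim.
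\end{proof}

\section{Technical proofs of Sections \ref{sec:an} and \ref{sec:flow}}

\subsection{Proof of Lemma \ref{lm:J}}\label{app:B1}

Put $\rho=t-r$. As functions of $z$,
\begin{align*}
\nabla\Gamma_\rho(y-z)&\prec_{\sqrt\rho}C\epsilon^{-1}\rho^{-1/2}g_\rho(y-z),\\
\nabla\Gamma_\rho(y-z)-\nabla\Gamma_\rho(y'-z)&\prec_{\sqrt\rho}C\epsilon^{-3/2}\rho^{-1/2}\Big(\frac{|y-y'|}{\sqrt\rho}\Big)^\beta\big(g_\rho(y-z)+g_\rho(y'-z)\big).
\end{align*}
The first line is Lemma \ref{lm:pair}(ii), and it implies the second when $|y-y'|\ge\sqrt\rho$. Otherwise write the difference as an integral of $\nabla^2\Gamma_\rho$, and use Lemma \ref{lm:pair}(ii) and \eqref{eq:seg}.

Multiply these functions by $f_r(z)$ and pair them with $B_r$. We use Lemma \ref{lm:pair}(i) with $\ell^2=r(t-r)/t\le r\wedge\rho$, together with $g_r*g_\rho=g_t$ and $D\le1/\epsilon$. After the substitution $r=ut$ we obtain
\[
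(J_Bf)_t\prec_{\sqrt t}C\Lambda[f]_\theta\,t^{\theta+\kappa}g_t(\cdot-x)\int_0^1u^{\theta-\alpha/2}(1-u)^{\zeta-1}du .
\]
Since $\theta-\alpha/2\ge-1+(\beta-\alpha)/2$, this Beta integral is at most $C(2+\theta)^{-\zeta}$. This proves the first bound. By iteration $[J_B^jf]_\theta\le(C\Lambda\tau^\kappa)^j(j!)^{-\zeta}[f]_\theta$. The second bound follows from $\sum_jv^j(j!)^{-\zeta}\le C\exp(Cv^{1/\zeta})$.\qed

\subsection{Proof of Lemma \ref{lm:master}}\label{app:B2}

In this proof constants may depend on the smoothness of the data. Let $\mathcal X=C([s,T];C_b^4)$ and $\mathcal Y=(C_b^4)^*$. For $A\in\mathcal X$, the transition operators of the drift $Ab$ solve
\[
\mathsf Q^A_{s,t}=P_{t-s}+\int_s^tP_{r-s}\big(A_rb_r\cdot\nabla\mathsf Q^A_{r,t}\big)dr .
\]
We have $\|P_r\|_{C_b^3\to C_b^4}\le Cr^{-1/2}$. So iteration gives a power series in $A$, which converges in operator norm on $C_b^4$, uniformly on bounded subsets of $\mathcal X$.

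Fix $s'\le s$. The flow built with $F_{t-s'}$ solves
\[
A_t(z)=F_{t-s'}\big(\langle m,\mathsf Q^A_{s,t}K(z-\cdot)\rangle\big).
\]
The right-hand side is a smooth map from $\mathcal Y\times\mathcal X$ to $\mathcal X$. Its derivative in $A$ is a Volterra operator with kernel at most $C(r-s)^{-1/2}$, so the identity minus this derivative is invertible. By the implicit function theorem, $A$ is smooth in $m$ near each probability measure. It is also smooth in $s'$, in $\vartheta$ and in the perturbation of $F$. For probability measures $A$ stays in a bounded subset of $\mathcal X$, so the bounds on the derivatives are uniform. The equation depends continuously on $s$, after rescaling $[s,T]$ to a fixed interval, and so do the derivatives.

Let $v(s,s',x,m)$ be defined as $u$, but with this flow. It is obtained by composing operators $\mathsf Q^A$ and multiplications by the factors of $\varphi$, so it inherits the regularity of $A$. By uniqueness of the flow, for small $r>0$,
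\[
v(s,s',x,m)=\mathsf Q^A_{s,s+r}\big[v(s+r,s',\cdot,m_{s+r})\big](x).
\]
The map $z\mapsto\delta_z$ is of class $C^2$ into $\mathcal Y$. The map $r\mapsto m_{s+r}$ is of class $C^1$ into $\mathcal Y$, with derivative $\int\mathcal A_z\delta_z\,m(dz)$ at $r=0$, where $\mathcal A$ is now formed with $F_{s-s'}$. Subtract $v(s+r,s',x,m)$, divide by $r$ and let $r\downarrow0$. This shows that $v$ has a continuous derivative in $s$ and solves \eqref{eq:master} with right-hand side zero.

Finally $u(s,x,m)=v(s,s,x,m)$. By \eqref{eq:Ft}, $\partial_{s'}v=-\hat u/(2N)$ at $s'=s$. This gives \eqref{eq:master}.\qed

\end{document}
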